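\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\CA}{\mathfrak{CA}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\BS}{\mathbf{B}^{\S}}
\newcommand{\psh}[1]{\mathsf{psh}(#1)}
\newcommand{\el}[1]{\mathsf{el}(#1)}
\newcommand{\Xit}{\Xi^{\times}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\stick}{(\shortmid)}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Di}{\mathit{Di}}

\title{A direct proof of the nerve theorem for circuit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

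\begin{document}

\begin{abstract}
Circuit algebras are the algebraic structures underlying virtual tangles, and they include wheeled props. Raynor characterised them as Segal presheaves on a category of graphs, using iterated distributive laws and abstract nerve theory. This paper derives the same theorem from the circuit algebra axioms and the Yoneda lemma. The proof requires no description of free circuit algebras, so the loops created by contracting units need no special treatment. The nerve theorems for wheeled props and modular operads are also recovered.
\end{abstract}

\maketitle

\section{Introduction}

Bar-Natan and Dancso \cite{BND17} defined circuit algebras by dropping the planarity condition from Jones's planar algebras, in order to study invariants of virtual tangles and foams. An element of a circuit algebra has finitely many coloured legs. Two elements may be placed side by side, two legs of matching colour may be contracted, and each colour has a unit. In the oriented case, these structures are wheeled props \cite{DHR21, MMS09}.

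The purpose of this paper is to give a short proof of Raynor's nerve theorem for circuit algebras, and of the monadicity theorem that accompanies it \cite[Theorems~1.1 and~1.2]{Ray24}. Let $\CA$ be the category of unital circuit algebras in sets, with arbitrary involutive sets of colours. Let $\GS$ be the category of graphical species of Joyal and Kock \cite{JK11}.

\begin{thm}[Theorem~\ref{thm monad}]\label{intro monad}
The forgetful functor $\CA\to\GS$ has a left adjoint, and identifies $\CA$ with the category of algebras for the induced monad $\mathbb O$.
\end{thm}

Let $\Xit\hookrightarrow\CA$ be the full subcategory of free circuit algebras on undirected graphs, and let $\psh{\Xit}$ be its category of presheaves.

\begin{thm}[Theorem~\ref{thm nerve}]\label{intro nerve}
The nerve $N\colon\CA\to\psh{\Xit}$ is fully faithful, and its essential image is the class of Segal presheaves.
\end{thm}

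The corresponding statement for modular operads was announced in \cite{JK11}, and proved by Hackney, Robertson and Yau \cite{HRY20} and by Raynor \cite{Ray21}. The usual route to such a theorem is to describe the monad by graph substitution and to show that it has arities in the sense of \cite{BMW12, Web07}. Here this route meets the ``problem of loops'': contracting a unit produces a circle with no vertices, and the monad does not have the required arities. Raynor therefore factors $\mathbb O$ as a composite $\mathbb{LDT}$ of three monads, by means of iterated distributive laws. She then passes to the category of $\mathbb D$-algebras and shows that the monad induced there has arities. The two further proofs outlined in \cite[Section~8.4]{Ray24} start from the same induced monad.

The proof below rests on one observation: \emph{the inputs of each circuit algebra operation, and the variables of each axiom, form a decoration of a graph.} The statement about operations equips the graphical species underlying a Segal presheaf $P$ with circuit algebra operations. By the Yoneda lemma, each element of $P(\G)$ then gives a homomorphism into this species from the free circuit algebra on $\G$. These homomorphisms carry the axioms over from free algebras, and they also identify $P$ with a nerve. Only the universal property of free algebras is used.

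The principle behind this is not new. Treating operations as morphisms between free algebras goes back to Lawvere \cite{Law63} and Linton \cite{Lin69}. The closest general result is due to Bourke and Garner \cite{BG19}. They call a monad \emph{nervous} if the conclusion of the nerve theorem holds, and prove that the nervous monads are exactly the colimits of free monads on signatures with the given arities. Related treatments of presentations and nerves are \cite{LWP22} and \cite{AM25}. In \cite{Ray24}, nervousness of $\mathbb O$ is a consequence of the nerve theorem. The contribution here is to notice that the axioms already form a presentation with graphs as arities, and to give a direct argument that takes the place of the general theory. None of the results just mentioned is used.

\subsection{Details and overview}
Sections~\ref{sec def} and~\ref{sec graphs} recall the definitions and match the operations and axioms with graphs. Theorem~\ref{intro monad} is proved in Section~\ref{sec monad}, and Theorem~\ref{intro nerve} in Section~\ref{sec nerve}. Apart from the Yoneda lemma, the nerve theorem uses only the adjoint functor theorem, to see that free algebras exist. Theorem~\ref{intro monad} also uses Beck's monadicity theorem.

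Section~\ref{ssec explicit} describes $\mathbb O$ and the morphisms of $\Xit$ concretely, and nothing else depends on it. The factorisation $\mathbb O=\mathbb{LDT}$ of \cite[Theorem~1.3]{Ray24} is neither needed nor reproved. Like the nerve theorem of \cite{Ray24}, all results here concern structures in sets.

\section{Graphical species and circuit algebras}\label{sec def}

Finite sets are taken to be hereditarily finite, so that there are only countably many. This changes the categories below only up to equivalence. We write $\two=\{1,2\}$.

\subsection{Graphical species}
The objects of the category $\BS$ are the finite sets and one further object $\S$. Its morphisms are the bijections of finite sets, the identity and an involution $\tau$ of $\S$, and two morphisms $ch_x,\ ch_x\tau\colon\S\to X$ for each $x\in X$. For a bijection $\sigma$, one has $\sigma\, ch_x=ch_{\sigma x}$. The category of \emph{graphical species} is $\GS=\psh{\BS}$.

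Thus a graphical species $S$ has a set $S_\S$ of \emph{colours} with an involution $\omega=S(\tau)$. It also has sets $S_X$, with relabelling maps $\sigma^*=S(\sigma)$ and colour maps $\pi_x=S(ch_x)\colon S_X\to S_\S$. For distinct $x,y\in X$, put
\[S_X^{x\ddagger y}=\{a\in S_X : \pi_xa=\omega\pi_ya\}.\]

\subsection{Circuit algebras}
It is convenient to separate the operations from the axioms.

\begin{defn}\label{def CA}
A \emph{precircuit algebra} is a graphical species $A$ with operations
\begin{align*}
&I\in A_\emptyset, &&\boxtimes\colon A_X\times A_Y\to A_{X\amalg Y},\\
&\epsilon\colon A_\S\to A_\two, &&\zeta^{x\ddagger y}=\zeta^{y\ddagger x}\colon A_X^{x\ddagger y}\to A_{X\setminus\{x,y\}},
\end{align*}
for all finite sets $X,Y$ and two-element subsets $\{x,y\}\subset X$. A \emph{homomorphism} is a morphism of graphical species that preserves the operations.

A \emph{circuit algebra} is a precircuit algebra in which both sides of each of the following equations are defined and equal. The canonical bijections for $\amalg$ are suppressed, and $\sigma,\rho$ are bijections onto $X,Y$.
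\begin{enumerate}[({A}1)]
\item For $c\in A_\S$: \ $\pi_1\epsilon(c)=c$ and $\epsilon(\omega c)=(1\,2)^*\epsilon(c)$.
\item For $a\in A_X$, $b\in A_Y$: \ $\pi_x(a\boxtimes b)=\pi_xa$ for all $x\in X$, and
\[a\boxtimes b=b\boxtimes a,\qquad(\sigma\amalg\rho)^*(a\boxtimes b)=\sigma^*a\boxtimes\rho^*b.\]
\item For $a\in A_X$, $b\in A_Y$, $d\in A_Z$: \ $(a\boxtimes b)\boxtimes d=a\boxtimes(b\boxtimes d)$.
\item For $a\in A_X^{x\ddagger y}$: \ $\pi_z\zeta^{x\ddagger y}a=\pi_za$ for all $z\in X\setminus\{x,y\}$, and
\[\hat\sigma^*\zeta^{x\ddagger y}a=\zeta^{\sigma^{-1}x\,\ddagger\,\sigma^{-1}y}\sigma^*a,\]
where $\hat\sigma$ is the restriction of $\sigma$ to a bijection onto $X\setminus\{x,y\}$.
\item For $a\in A_X^{x\ddagger y}\cap A_X^{z\ddagger w}$, with $x,y,z,w$ distinct: \ $\zeta^{z\ddagger w}\zeta^{x\ddagger y}a=\zeta^{x\ddagger y}\zeta^{z\ddagger w}a$.
\item For $a\in A_X^{x\ddagger y}$, $b\in A_Y$: \ $\zeta^{x\ddagger y}(a\boxtimes b)=(\zeta^{x\ddagger y}a)\boxtimes b$.
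\item For $a\in A_X$: \ $a\boxtimes I=a$ and, for all $x\in X$,
\[\zeta^{x\ddagger 2}\bigl(a\boxtimes\epsilon(\pi_xa)\bigr)=a,\]
where $1\in\two$ is renamed $x$ on the left.
\end{enumerate}
The category of circuit algebras and homomorphisms is denoted by $\CA$.
\end{defn}

This is the definition of \cite[Section~3.4]{Ray24}, written with elements. Axioms (A3), (A5) and (A6) are called (C1)--(C3) there. The others spell out what is meant by a unital external product, an equivariant contraction and a unit.

\section{Background on graphs}\label{sec graphs}

\subsection{Graphs and \'etale morphisms}
We use the graphs of \cite{JK11}. A \emph{graph} $\G$ consists of a finite set $E$ of \emph{edges} with a fixed-point free involution $\tau$, a finite set $V$ of \emph{vertices}, and a subset $H\subset E$ with a map $H\to V$. The fibre over $v$ is written $H_v$, and the elements of $E\setminus H$ are the \emph{ports}. Graphs may be disconnected, and the empty graph $\oslash$ is allowed.

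An \emph{\'etale morphism} $f\colon\G\to\G'$ consists of a map $V\to V'$ and a map $E\to E'$ that commutes with $\tau$ and restricts to bijections $H_v\to H'_{f(v)}$. Graphs and \'etale morphisms form a category $\Gr$.

The \emph{stick} $\stick$ has $E=\two$ and no vertices. The \emph{corolla} $\C_X$ has one vertex, $H=X$, and a port $x^\dagger=\tau x$ for each $x\in X$. We identify $\BS$ with the full subcategory of $\Gr$ on these graphs, so that $ch_x\colon\stick\to\C_X$ sends $1$ to $x^\dagger$.

Given distinct $x,y\in H$ in a disjoint union of corollas, we may delete the ports $x^\dagger,y^\dagger$ and set $\tau x=y$. This gluing is indicated by a superscript $x\ddagger y$. Several disjoint pairs may be glued at once.

\subsection{Evaluating graphical species on graphs}
A graph $\G$ defines a graphical species $\Upsilon\G$, the restriction of $\Gr(-,\G)$ to $\BS$. Its category of elements is $\el{\G}=\BS/\G$. For $S\in\GS$, the set of \emph{$S$-structures} on $\G$ is
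\[S(\G)=\GS(\Upsilon\G,S)=\lim_{(\C,b)\in\el{\G}}S(\C).\]
By the Yoneda lemma, we identify $S\stick$ with $S_\S$ and $S(\C_X)$ with $S_X$.

\begin{lem}\label{lem structures}
An $S$-structure on $\G$ amounts to a map $\gamma\colon E\to S_\S$ with $\gamma\tau=\omega\gamma$, together with elements $a_v\in S_{H_v}$, for $v\in V$, such that $\pi_ha_v=\gamma(\tau h)$ for all $h\in H_v$.
\end{lem}

\begin{proof}
Morphisms $\stick\to\G$ correspond to edges, by evaluation at $1$. Let $\iota_v\colon\C_{H_v}\to\G$ be the morphism that picks out $v$ and is the identity on $H_v$. Every morphism $\C_X\to\G$ equals $\iota_v\sigma$ for a unique vertex $v$ and bijection $\sigma\colon X\to H_v$.

Hence a family of maps $\alpha\colon\Upsilon\G(\C)\to S(\C)$ that is natural with respect to $\tau$ and the bijections amounts to a map $\gamma$ with $\gamma\tau=\omega\gamma$ and arbitrary elements $a_v=\alpha(\iota_v)$. Since $\iota_v\,ch_h$ corresponds to the edge $\tau h$, naturality with respect to the morphisms $ch_x$ is the stated condition.
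\end{proof}

\subsection{Operations and axioms in terms of graphs}
In a graph glued from corollas, every $\tau$-orbit meets $H$, so $\gamma$ is determined by the $a_v$. An $S$-structure is then a choice of one element for each corolla, such that the colours at the two members of each glued pair are exchanged by $\omega$. This gives Table~\ref{table}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
graph $\G$ & $A(\G)$ & domain of & variables of\\ \hline
$\oslash$ & a point & $I$ & \\
$\stick$ & $A_\S$ & $\epsilon$ & (A1)\\
$\C_X\amalg\C_Y$ & $A_X\times A_Y$ & $\boxtimes$ & (A2)\\
$\C_X\amalg\C_Y\amalg\C_Z$ & $A_X\times A_Y\times A_Z$ & & (A3)\\
$\C_X^{x\ddagger y}$ & $A_X^{x\ddagger y}$ & $\zeta^{x\ddagger y}$ & (A4)\\
$\C_X^{x\ddagger y,\,z\ddagger w}$ & $A_X^{x\ddagger y}\cap A_X^{z\ddagger w}$ & & (A5)\\
$\C_X^{x\ddagger y}\amalg\C_Y$ & $A_X^{x\ddagger y}\times A_Y$ & & (A6)\\
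$\C_X$ & $A_X$ & & (A7)
\end{tabular}
\medskip
\caption{The graphs of the operations and axioms.}\label{table}
\end{table}

By the third column, a precircuit algebra is a graphical species $A$ with a countable family of maps
\[\theta_A\colon A(\G_\theta)\to A(\C_\theta),\]
where the graph $\G_\theta$ and the corolla $\C_\theta$ depend only on the operation $\theta$. A morphism $h\colon B\to A$ in $\GS$ is a homomorphism precisely when $h\circ\theta_B(\beta)=\theta_A(h\circ\beta)$ for all $\theta$ and all $\beta\in B(\G_\theta)$. The fourth column gives the following test.

\begin{lem}\label{lem test}
Let $A$ be a precircuit algebra. Suppose that, for every graph $\G$, every morphism $\Upsilon\G\to A$ in $\GS$ factors through a homomorphism $B\to A$ from some circuit algebra $B$. Then $A$ is a circuit algebra.
\end{lem}

\begin{proof}
Fix one of the equations in (A1)--(A7), and values in $A$ for its variables. By Table~\ref{table}, these values form an element $\alpha\in A(\G)$ for some graph $\G$. Write $\alpha=h\circ\beta$, with $h\colon B\to A$ a homomorphism from a circuit algebra. At $\beta\in B(\G)$, both sides of the equation are defined and equal. They are built from $\omega$, the $\pi_x$, relabellings and the operations. Now $h$ commutes with all of these, and maps each $B_X^{x\ddagger y}$ into $A_X^{x\ddagger y}$. So both sides are defined and equal at $\alpha$.
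\end{proof}

\section{A monad for circuit algebras}\label{sec monad}

Let $U\colon\CA\to\GS$ be the forgetful functor. It will usually be omitted from the notation.

\begin{prop}\label{prop free}
The functor $U$ has a left adjoint $F$.
\end{prop}

\begin{proof}
The category $\CA$ is locally small. By the adjoint functor theorem \cite[Section~V.6, Theorem~2]{Mac98}, it suffices to check that $\CA$ has small limits, that $U$ preserves them, and that each $S\in\GS$ has a solution set. The last is a set of morphisms $S\to UA'$ such that every $S\to UA$ is one of them followed by a homomorphism.

Let $A$ be the limit in $\GS$ of a diagram of circuit algebras $A_i$. Since $A(\G)=\lim_iA_i(\G)$, there are unique operations on $A$ for which the projections are homomorphisms. Equalities in $A$ can be checked in the $A_i$. Hence $A$ satisfies the axioms and is the limit in $\CA$.

Given $S\to UA$, close its image under $\omega$, the $\pi_x$, relabellings and the operations. The result is a circuit subalgebra $A'\subset A$. We have closed under countably many maps, each with finitely many arguments, so $A'$ has at most $\aleph_0+|S|$ elements, where $|S|$ is the total number of elements of $S$. Up to isomorphism, there is only a set of such algebras $A'$ and morphisms $S\to UA'$.
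\end{proof}

The next theorem is not needed for the nerve theorem.

\begin{thm}\label{thm monad}
The category $\CA$ is isomorphic, over $\GS$, to the Eilenberg--Moore category of the monad $\mathbb O=UF$.
\end{thm}

\begin{proof}
By Beck's theorem \cite[Section~VI.7, Theorem~1]{Mac98}, it suffices to show that $U$ creates a coequaliser for each pair $f,g\colon A\rightrightarrows B$ in $\CA$ that has a split coequaliser $q\colon B\to Q$ in $\GS$.

Every functor preserves split coequalisers, so $Q(\G_\theta)$ is the coequaliser of $A(\G_\theta)\rightrightarrows B(\G_\theta)$. Hence there are unique operations on $Q$ for which $q$ is a homomorphism. As $q$ has a section in $\GS$, Lemma~\ref{lem test} shows that $Q$ is a circuit algebra. Finally, the maps $B(\G_\theta)\to Q(\G_\theta)$ are surjective. So a morphism $k$ in $\GS$ from $Q$ to a circuit algebra is a homomorphism whenever $kq$ is one, and $q$ is a coequaliser in $\CA$.
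\end{proof}

\section{A nerve theorem for circuit algebras}\label{sec nerve}

\subsection{The graphical category and the Segal condition}
For a graph $\G$, write $F\G=F\Upsilon\G$, and let $\eta_\G\colon\Upsilon\G\to F\G$ be the unit of the adjunction. For every circuit algebra $A$, there is a bijection
\begin{equation}\label{eq adj}
\CA(F\G,A)\xrightarrow{\ \cong\ }A(\G),\qquad f\mapsto f\eta_\G.
\end{equation}

The category $\Xit$ has graphs as objects, and $\Xit(\G,\G')=\CA(F\G,F\G')$. It factors $F\Upsilon$ as an identity-on-objects functor $j\colon\Gr\to\Xit$ followed by a fully faithful functor $\Xit\to\CA$. This is how $\Xit$ is defined in \cite[Section~8.1]{Ray24}; the choice of left adjoint $F$ does not affect it, up to isomorphism. The \emph{nerve} of $A$ is the presheaf $NA(\G)=\CA(F\G,A)$ on $\Xit$. In particular, $N(F\G)$ is the presheaf represented by $\G$.

For $P\in\psh{\Xit}$, let $RP\in\GS$ be its restriction along $\BS\subset\Gr\to\Xit$. The presheaf $P$ is \emph{Segal} if, for every graph $\G$, the map
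\[s\colon P(\G)\to (RP)(\G)=\lim_{(\C,b)\in\el{\G}}P(\C),\qquad s(p)(b)=P(jb)(p),\]
is a bijection. Every morphism of presheaves $u\colon P\to Q$ satisfies
\begin{equation}\label{eq natural}
s(u(p))=Ru\circ s(p).
\end{equation}

\begin{thm}[{\cite[Theorem~8.4]{Ray24}}]\label{thm nerve}
The functor $N\colon\CA\to\psh{\Xit}$ is fully faithful. A presheaf on $\Xit$ is isomorphic to a nerve if and only if it is Segal.
\end{thm}

\subsection{Proof of the nerve theorem}
We show that $R$ lifts to a quasi-inverse of $N$ on the full subcategory of Segal presheaves.

\begin{proof}[Proof of Theorem~\ref{thm nerve}]
\emph{Step 1: nerves are Segal.}
Let $A$ be a circuit algebra. Applying \eqref{eq adj} to the objects of $\BS$ identifies the graphical species $RNA$ with $A$, naturally in $A$. For $f\in NA(\G)$ and $(\C,b)\in\el{\G}$, the element $s(f)(b)=f\circ F\Upsilon b$ is thereby identified with
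\[f\circ F\Upsilon b\circ\eta_\C=f\eta_\G\circ\Upsilon b.\]
So $s(f)=f\eta_\G$, and $s$ is the bijection \eqref{eq adj}.

\smallskip
\emph{Step 2: Segal presheaves have operations.}
Let $\theta$ be an operation, with $\G=\G_\theta$ and $\C=\C_\theta$. By \eqref{eq adj}, there is a unique $\hat\theta\in\Xit(\C,\G)$ such that $\hat\theta\eta_\C=\theta_{F\G}(\eta_\G)$. If $P$ is Segal, make $RP$ a precircuit algebra by setting
\[\theta_{RP}(s(p))=P(\hat\theta)(p),\qquad p\in P(\G).\]
A morphism $u$ of Segal presheaves commutes with the action of $\hat\theta$, so $Ru$ is a homomorphism by \eqref{eq natural}. When $P=NA$, we recover the operations of $A$. Indeed, for every homomorphism $f\colon F\G\to A$,
\[\theta_{RNA}(f\eta_\G)=f\hat\theta\eta_\C=f\circ\theta_{F\G}(\eta_\G)=\theta_A(f\eta_\G).\]
Thus $R$ is a functor from Segal presheaves to precircuit algebras. Under the identification of Step 1, $RN$ is the identity on $\CA$.

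\smallskip
\emph{Step 3: the operations satisfy the axioms.}
Let $P$ be Segal, let $\G$ be any graph, and let $p\in P(\G)$. By the Yoneda lemma, there is a unique morphism $y_p\colon N(F\G)\to P$ with $y_p(\mathrm{id}_\G)=p$. Both presheaves are Segal, so Step 2 gives a homomorphism
\[\kappa(p)=R(y_p)\colon F\G\to RP.\]
Since $s(\mathrm{id}_\G)=\eta_\G$, equation \eqref{eq natural} gives
\begin{equation}\label{eq key}
\kappa(p)\circ\eta_\G=s(p).
\end{equation}
As $s$ is surjective, every morphism $\Upsilon\G\to RP$ therefore factors through a homomorphism from the circuit algebra $F\G$. By Lemma~\ref{lem test}, $RP$ is a circuit algebra.

\smallskip
\emph{Step 4: $P$ is the nerve of $RP$.}
We now have maps
\[\kappa\colon P(\G)\to\CA(F\G,RP)=NRP(\G).\]
By \eqref{eq key}, the composite of $\kappa$ with the bijection \eqref{eq adj} is the bijection $s$. So $\kappa$ is bijective. For $\varphi\in\Xit(\G',\G)$ and a morphism $u\colon P\to Q$ of Segal presheaves, the Yoneda lemma gives $y_{P(\varphi)(p)}=y_p\circ N\varphi$ and $y_{u(p)}=u\circ y_p$. Applying $R$, we obtain
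\[\kappa(P(\varphi)(p))=\kappa(p)\circ\varphi,\qquad\kappa(u(p))=Ru\circ\kappa(p).\]
So $\kappa\colon P\to NRP$ is an isomorphism of presheaves, natural in $P$. Hence $N$ and $R$ are quasi-inverse equivalences between $\CA$ and the full subcategory of Segal presheaves.
\end{proof}

\begin{rmk}
The contracted unit $c\mapsto\zeta^{1\ddagger2}\epsilon(c)$ is represented by a morphism $\C_\emptyset\to\stick$ of $\Xit$. This morphism is the source of the problem of loops. Here it is just one of the morphisms $\varphi$ in Step 4.
\end{rmk}

\begin{rmk}
The proof applies unchanged to any full subcategory of $\Xit$ that contains the graphs of Table~\ref{table}. For example, graphs with at most three vertices suffice.
\end{rmk}

\subsection{Wheeled props and modular operads}
Let $\Di$ be the graphical species with two colours $\mathrm{in}$ and $\mathrm{out}$, exchanged by $\omega$, and with $\Di_X=\{\mathrm{in},\mathrm{out}\}^X$. Its elements are determined by their colours, and it has a unique circuit algebra structure. A $\Di$-structure on a graph is an orientation.

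As in \cite{Ray24}, the category of \emph{wheeled props} is $\CA/\Di$, and $\mathsf O\Xit=\Xit/\Di$ is the category of elements of $N\Di$. Its objects are oriented graphs $(\G,\phi)$.

\begin{cor}[{\cite[Corollary~8.6]{Ray24}}]
The nerve $\CA/\Di\to\psh{\mathsf O\Xit}$ is fully faithful. A presheaf $Q$ lies in its essential image if and only if, for every oriented graph $(\G,\phi)$, the map
\[Q(\G,\phi)\to\lim_{(\C,b)\in\el{\G}}Q(\C,\phi(b))\]
is bijective.
\end{cor}

\begin{proof}
Setting $P(\G)=\coprod_\phi Q(\G,\phi)$ gives an equivalence $\psh{\mathsf O\Xit}\simeq\psh{\Xit}/N\Di$, whose inverse takes fibres. It sends the nerve of $A\to\Di$ to $NA\to N\Di$. The displayed map is the fibre over $\phi\in\Di(\G)$ of the Segal map of $P$. So the condition on $Q$ says that $P$ is Segal, and the result follows by slicing the equivalence of Theorem~\ref{thm nerve} over $\Di$.
\end{proof}

\begin{rmk}
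The same proof gives the nerve theorem for modular operads on connected graphs \cite[Theorem~8.2]{Ray21}. In the definition of \cite[Section~3.3]{Ray24}, $I$ and $\boxtimes$ are replaced by a multiplication, whose graph is $(\C_X\amalg\C_Y)^{x\ddagger y}$. The variables of each axiom form a structure on the stick, or on a connected graph glued from at most three corollas. These facts replace Table~\ref{table}, and no other property of the axioms was used.
\end{rmk}

\subsection{The morphisms of the graphical category}\label{ssec explicit}
We end with a concrete description of $F$, and hence of $\Xit$. It uses the familiar device of recording loops without vertices \cite{MMS09, HRY20}; compare \cite[Section~8.3]{Ray24}.

Let $S\in\GS$. An \emph{$S$-circuit of arity $X$} consists of a graph whose ports are labelled bijectively by $X$, an $S$-structure $(\gamma,(a_v))$ on it, and a finite multiset of $\omega$-orbits in $S_\S$, called \emph{loops}. The graph may have \emph{stick components}, that is, $\tau$-orbits disjoint from $H$. Isomorphism classes of $S$-circuits form a graphical species $OS$, with colours $S_\S$ and $\pi_x=\gamma(x)$. Decorated corollas define a morphism $\eta\colon S\to OS$ that is the identity on colours.

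Define operations on $OS$ as follows. The element $I$ is the empty circuit, $\boxtimes$ is disjoint union, and $\epsilon(c)$ is the stick with $\gamma(1)=c$. The contraction $\zeta^{x\ddagger y}$ deletes the ports $x$ and $y$. If $\tau x\neq y$, it makes $\{\tau x,\tau y\}$ a $\tau$-orbit. If $\tau x=y$, it adds the orbit of $\gamma(x)$ as a loop.

\begin{prop}
With these operations, $OS$ is the free circuit algebra on $S$.
\end{prop}

\begin{proof}
To check (A5), link the elements of $E$ along the $\tau$-orbits and along the pairs $\{x,y\}$ and $\{z,w\}$. This divides $E$ into paths and cycles, on each of which $\gamma$ takes values in one $\omega$-orbit. Contracting in either order replaces each path by a $\tau$-orbit consisting of its two ends, and each cycle by a loop. In (A7), the contraction deletes $x$ and $2$ and pairs $\tau x$ with $1$, so it only renames a port. The other axioms are immediate.

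Let $A$ be a circuit algebra and $f\colon S\to A$ a morphism in $\GS$. Given an $S$-circuit $\xi$, form the $\boxtimes$-product in $A$ of
\begin{itemize}
\item $f(a_v)$, for each vertex $v$;
\item $\epsilon(f\gamma(e))$, with $1,2$ renamed $e,\tau e$, for each stick component $\{e,\tau e\}$;
\item $\zeta^{1\ddagger2}\epsilon(fc)$, for each loop $\{c,\omega c\}$.
\end{itemize}
The empty product is $I$. Contract each $\tau$-orbit contained in $H$, and rename each remaining $h\in H$ as the port $\tau h$. By (A1)--(A5), the result $\bar f(\xi)$ is defined, is independent of the orderings and representatives chosen, and is compatible with colours and relabelling. So $\bar f\colon OS\to A$ is a morphism in $\GS$ with $\bar f\eta=f$. It preserves $I$ and $\epsilon$ by construction, and $\boxtimes$ by (A6) and the commutative monoid laws for $\boxtimes$.

Consider a contraction $\zeta^{x\ddagger y}\xi$. If $\tau x,\tau y\in H$, it creates one more $\tau$-orbit in $H$, so $\bar f$ preserves it by construction. Otherwise, we may assume by symmetry that $\{\tau y,y\}$ is a stick component. Let $\xi'$ be the rest of $\xi$, so that
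\[\bar f(\xi)=\bar f(\xi')\boxtimes\epsilon(f\gamma(\tau y)),\]
with $1,2$ renamed $\tau y,y$. If $\tau y=x$, then $\zeta^{x\ddagger y}\xi$ is $\xi'$ with one more loop, and $\bar f$ preserves the contraction by (A6). If $\tau y\neq x$, then $\zeta^{x\ddagger y}\xi$ is $\xi'$ with $x$ renamed $\tau y$, and $\bar f$ preserves the contraction by (A7). So $\bar f$ is a homomorphism.

Finally, when $f=\eta$, the construction reassembles $\xi$ from its corollas, sticks and loops. So the image of $\eta$ generates $OS$, and $\bar f$ is the only homomorphism extending $f$.
\end{proof}

By Lemma~\ref{lem structures}, a $\Upsilon\G'$-structure on a graph is an \'etale morphism to $\G'$. Hence a morphism $\C_X\to\G'$ of $\Xit$ is an isomorphism class of graphs, \'etale over $\G'$ and with ports labelled by $X$, together with a finite multiset of $\tau$-orbits of $\G'$. By \eqref{eq adj} and the same lemma, a general morphism $\G\to\G'$ of $\Xit$ consists of a map $\gamma\colon E\to E'$ commuting with $\tau$ and, for each vertex $v$ of $\G$, a morphism $\C_{H_v}\to\G'$ in which the port labelled $h$ lies over $\gamma(\tau h)$.

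\end{document}
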